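\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fA}{\mathfrak A}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Birkhoff sums of the infinite-horizon Lorentz gas]
{A short proof of P\`ene's limit theorem for Birkhoff sums
of the infinite-horizon Lorentz gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
P\`ene proved a joint functional limit theorem for the Birkhoff sums of an
integrable observable and of a zero-integral cell observable of the periodic
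Lorentz gas with infinite horizon. Her proof is a combinatorial analysis of all
mixed moments. We replace it by one telescoping identity for the exponential of
the sums. For real parameters the identity gives exponential moments, and hence
tightness. For imaginary parameters it gives a scalar renewal equation, which
identifies the limit. The argument uses the same facts about billiards as the
original, and needs less decay of the observable.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\in\{1,2\}$, and let $(M,T,\mu)$ be the collision map of a
$\Z^d$-periodic Lorentz gas in $\R^d\times\mathbb T^{2-d}$. There are finitely
many obstacles modulo $\Z^d$. They are open and convex, with $C^3$ boundaries
of nonvanishing curvature and pairwise disjoint closures. The horizon is
infinite: there are $d$ non-parallel infinite lines touching no obstacle. The
phase space is the disjoint union of cells $\cC_a$, $a\in\Z^d$. The invariant
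measure $\mu$ is equivalent to Lebesgue measure, and $\mu(\cC_a)=1$. Put
\[
\fa_0=1,\qquad \fa_k=\max\bigl(1,\sqrt{k\log k}\bigr),\qquad
\fA_n=\sum_{k=1}^n\fa_k^{-d}.
\]
Thus $\fA_n\sim2\sqrt{n/\log n}$ if $d=1$, and $\fA_n\sim\log\log n$ if $d=2$.
Sz\'asz and Varj\'u \cite{SV} proved that the label of the cell at time $k$,
divided by $\fa_k$, has a Gaussian limit law. Let $\Phi$ be its density.

If $d=1$, let $L$ be the local time at $0$ of a Brownian motion, normalised by
$\E L_t=\sqrt t$. If $d=2$, let $L_t=\mathcal E$ for all $t>0$, where
$\mathcal E$ is exponential with mean $1$. Put $\cL=\Phi(0)L$, and let $B$ be a
standard Brownian motion independent of $L$.

\begin{theorem}\label{main}
Let $g\in L^1(\mu)$ and $f=\sum_a\beta_a\one_{\cC_a}$ be real functions with
$\sum_a|\beta_a|<\infty$, $\sum_a\beta_a=0$ and
\begin{equation}\label{cond}
\sum_{k\ge0}\fa_k^{-d}
\Bigl(\sum_a|\beta_a|\min(1,|a|/\fa_k)\Bigr)^2<\infty .
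\end{equation}
Then $\sigma^2=\sum_{k\in\Z}\int f\cdot f\circ T^k\,d\mu$ converges absolutely
and is nonnegative. Under every probability measure absolutely continuous with
respect to $\mu$,
\[
\Biggl(\frac1{\fA_n}\sum_{k<\lfloor nt\rfloor}g\circ T^k,\
\frac1{\sqrt{\fA_n}}\sum_{k<\lfloor nt\rfloor}f\circ T^k\Biggr)_t
\ \Longrightarrow\ \bigl(\mu(g)\cL_t,\ B_{\sigma^2\cL_t}\bigr)_t
\]
in the Skorokhod space $\mathcal D([T_0,T_1],\R^2)$. Here $0\le T_0<T_1$ if
$d=1$, and $0<T_0<T_1$ if $d=2$.
\end{theorem}

\begin{corollary}\label{flow}
For the Lorentz flow, let $\mathcal N_t(a)$ be the number of collisions in
$\cC_a$ up to time $t$, and let $\bar\tau$ be the mean free flight time. For
$\beta$ as above and every absolutely continuous initial law,
\[
\Bigl(\fA_n^{-1}\mathcal N_{nt}(0),\
\fA_n^{-1/2}\sum_a\beta_a\mathcal N_{nt}(a)\Bigr)_t
\ \Longrightarrow\
\bigl(\cL_{t/\bar\tau},\ B_{\sigma^2\cL_{t/\bar\tau}}\bigr)_t
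\]
in the same spaces.
\end{corollary}

\subsection*{Previous results}
For random walks and Markov processes, such limit laws go back to Dobrushin
\cite{Do}, Darling and Kac \cite{DK}, and Kesten \cite{Ke}. Thomine \cite{Th}
treated systems that induce Gibbs--Markov maps. For the Lorentz gas with finite
horizon, the limit law of the local time is due to Dolgopyat, Sz\'asz and
Varj\'u \cite{DSV}. The zero-integral case is due to P\`ene and Thomine
\cite{PT1,PT2}, by the method of moments; see also Phalempin \cite{Ph}.

For infinite horizon, P\`ene \cite[Theorems 1.1, 1.3, 1.4]{P} proved
Theorem~\ref{main} and Corollary~\ref{flow} under the assumption
\begin{equation}\label{old}
\sum_a(1+|a|)^{(2+\varepsilon-d)/2}|\beta_a|<\infty
\quad\text{for some }\varepsilon\in(0,\tfrac12).
\end{equation}
This implies \eqref{cond}, because $\min(1,x)\le x^{(2+\varepsilon-d)/2}$ and
$\sum_k\fa_k^{-2-\varepsilon}<\infty$.\footnote{Our normalisation of $\cL$
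reflects the fact that the mean number of visits to $\cC_0$ is asymptotic to
$\Phi(0)\fA_n$. It agrees with the moment formula in \cite[Theorem 2.3]{P}. The
constant factors in the other statements of \cite{P} for $d=1$ must be read
accordingly. For instance, $\cL_1$ has the law of $\Phi(0)\sqrt{\pi/2}\,|Z|$
with $Z$ standard normal.}

Hers is the only proof we know of. It expands every mixed moment into products
of operators and splits each factor into as many as four pieces. It then
classifies the resulting patterns by size, and counts and evaluates the
dominant ones. Infinite horizon adds a difficulty: the local limit theorem is
available only from a Banach space $\cB$ to $L^1$, so it cannot be composed
directly.

\subsection*{What is new}
The main contribution is the argument of Sections~\ref{sec:id}
and~\ref{sec:lim}. We never expand a moment of a Birkhoff sum, so there are no
patterns to classify or count. The exponential of the sum satisfies a closed
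pair of linear equations, and these give both tightness and all joint
finite-dimensional limits. Convergence in $L^1$ in the local limit theorem
suffices, because it is tested against functions of modulus one.

There are two by-products. One is the exponential moment bound \eqref{exp}. The
other is condition \eqref{cond}, which allows the weight in \eqref{old} to be
lowered to $\sqrt{|a|/\log|a|}$ for $d=1$ and to $\sqrt{\log\log|a|}$ for $d=2$
(Section~\ref{sec:rem}).

Deriving an integral equation for an exponential functional is an idea of Kac
\cite{Ka}. Lemma~\ref{bound} is a version of Khas'minskii's lemma \cite{Kh}
that exploits cancellation. See \cite{FP} for this circle of ideas. The Fourier
estimates of Lemma~\ref{llt}, including the second difference, follow
\cite{PT1,P}, and we prove them here.

\section{Local limit estimates}

We use two standard facts about the Lorentz gas, both also used in \cite{P}.
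The first is that $T$ is conservative and ergodic \cite{SV,Si,P00}.

The second is the spectral description of Sz\'asz and Varj\'u \cite{SV}, which
builds on \cite{Y,C,BG}; see also \cite[Section 3]{PTe}. There are a
probability-preserving system $(\Delta,F,\nu)$, the quotient Young tower, and a
function $\Psi:\Delta\to\Z^d$ such that the process
$S_k=\sum_{j<k}\Psi\circ F^j$ has the law of the sequence of cell labels under
$\mu|_{\cC_0}$. Let $P$ be the transfer operator of $F$, and put
$P_th=P(e^{it\cdot\Psi}h)$. These operators act on Young's Banach space
$(\cB,\|\cdot\|)$, which contains the constants and embeds continuously in
$L^1(\nu)$. For all small $\rho>0$ there are $C,c>0$ such that, for $k\ge0$ and
$t\in[-\pi,\pi]^d$,
\[
\|P_t^k-\lambda_t^k\Pi_t\|\le Ce^{-ck},\quad \|\Pi_t\|\le C
\quad(|t|\le\rho),\qquad\quad
\|P_t^k\|\le Ce^{-ck}\quad(|t|>\rho).
\]
As $t\to0$, the projections $\Pi_t$ and the eigenvalues $\lambda_t$ satisfy
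\[
\Pi_th\to\nu(h)\ \text{ in }L^1\quad(h\in\cB),\qquad
1-\lambda_t\sim(\Sigma t\cdot t)\log(1/|t|),
\]
where $\Sigma$ is the positive definite covariance matrix of $\Phi$.

Below, $C$ and $c$ may change from line to line. Time indices are nonnegative
integers, and $a,b$ range over $\Z^d$. Set
\begin{gather*}
Q_k^ah=P^k(\one_{\{S_k=a\}}h),\qquad
D_k^{a,b}=Q_k^{b-a}-Q_k^{-a}-Q_k^{b}+Q_k^0,\\
u_k=\Phi(0)\fa_k^{-d},\qquad \delta_k(a)=\min(1,|a|/\fa_k).
\end{gather*}
Each $Q_k^a$ is a contraction of $L^1(\nu)$.

\begin{lemma}\label{llt}
Uniformly in $k,a,b$,
\begin{equation}\label{Q}
\|Q_k^a\|\le Cu_k,\qquad
\|Q_k^{a+b}-Q_k^a\|\le Cu_k\delta_k(b),\qquad
\|D_k^{a,b}\|\le Cu_k\delta_k(a)\delta_k(b).
\end{equation}
For fixed $a$ and $h\in\cB$, we have $Q_k^ah/u_k\to\nu(h)$ in $L^1(\nu)$ as
$k\to\infty$.
\end{lemma}

\begin{proof}
We first show that $\|P_t^k\|\le Ce^{-c\fa_k|t|}$ on $[-\pi,\pi]^d$. Since
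$\fa_k\le k+1$, only the term $\lambda_t^k$ needs attention. Take $\rho\le1/e$
so small that $|\lambda_t|\le\exp(-c|t|^2\log(1/|t|))$ for $|t|\le\rho$. The
bound is clear if $\fa_k|t|\le1$. Otherwise it follows from the monotonicity of
$x\log(1/x)$ on $(0,1/e]$, which gives
\[
k|t|^2\log(1/|t|)\ge k|t|\,\frac{\log\fa_k}{\fa_k}\ge\frac{\fa_k|t|}2 .
\]

Now use Fourier inversion:
\[
Q_k^ah=(2\pi)^{-d}\int_{[-\pi,\pi]^d}e^{-it\cdot a}P_t^kh\,dt.
\]
Young's norm is made of weighted suprema of values and difference quotients, so
the norm of such an integral is at most the integral of the norm. For the two
differences in \eqref{Q}, the multiplier $e^{-it\cdot a}$ is replaced by
$e^{-it\cdot a}(e^{-it\cdot b}-1)$ and by
$(e^{it\cdot a}-1)(e^{-it\cdot b}-1)$. Since
$|e^{it\cdot a}-1|\le(2+\fa_k|t|)\delta_k(a)$, the substitution $t=s/\fa_k$
proves \eqref{Q}. The same substitution and dominated convergence prove the
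last assertion, because
$P^k_{s/\fa_k}h\to e^{-\Sigma s\cdot s/2}\nu(h)$ in $L^1$.
\end{proof}

We normalise by $A_n=\sum_{k<n}u_k\sim\Phi(0)\fA_n$. This sequence tends to
infinity and is regularly varying with index $\gamma=1-d/2$. Write
$\bar\delta_k=\sum_a|\beta_a|\delta_k(a)$, so that \eqref{cond} says
$\sum_ku_k\bar\delta_k^2<\infty$. This has two consequences.

First, since $\sum_a\beta_a=0$,
\[
c_m:=\int f\cdot f\circ T^m\,d\mu
=\sum_{a,b}\beta_a\beta_b\,\nu(S_m=b-a)
=\sum_{a,b}\beta_a\beta_b\,\nu(D_m^{a,b}1)=O(u_m\bar\delta_m^2).
\]
So $\sigma^2=c_0+2\sum_{m\ge1}c_m$ converges absolutely. Note that
$c_0=\sum_a\beta_a^2$.

Second, $(u_k)$ is nonincreasing, so $\sum_{m\in J}u_m\le A_n$ whenever
$\#J\le n$. By Cauchy--Schwarz, for every fixed $K$,
\[
\sum_{m\in J}u_m\bar\delta_m\le\sum_{m<K}u_m\bar\delta_m
+\Bigl(A_n\sum_{m\ge K}u_m\bar\delta_m^2\Bigr)^{1/2}.
\]
Letting $n\to\infty$ and then $K\to\infty$, we get
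\begin{equation}\label{eta}
\eta_n:=A_n^{-1/2}\sup_{\#J\le n}\ \sum_{m\in J}u_m\bar\delta_m
\longrightarrow0 .
\end{equation}

\section{The telescoping identity}\label{sec:id}

Let $I$ be an interval of $n$ nonnegative integers, and let $0<\theta\le1$. Let
$\xi_k,\zeta_k$ be complex numbers of modulus at most $\theta$ that vanish for
$k\notin I$. Put
\[
\varphi_k(a)=\frac{\xi_k\beta_a}{\sqrt{A_n}}
+\frac{\zeta_k\one_{\{a=0\}}}{A_n},\qquad
v_k(a)=1-e^{-\varphi_k(a)},\qquad \bar v_k=\sum_av_k(a).
\]
Taylor's formula and $\sum_a\beta_a=0$ give
\begin{equation}\label{v}
|v_k(a)|\le\frac{C\theta|\beta_a|}{\sqrt{A_n}}\quad(a\ne0),\qquad
A_n\bar v_k=\zeta_k-\tfrac12c_0\xi_k^2+O(\theta A_n^{-1/2}).
\end{equation}
Constants in this section do not depend on $n,I,\theta,\xi,\zeta$. Our unknowns
are the following functions on $\Delta$:
\[
W_k^a=\exp\sum_{j\ge0}\varphi_{k+j}(a+S_j),\qquad
R_k=\sum_av_k(a)W_k^a .
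\]
Thus $W_k^a$ is the exponential of the sum started from cell $a$ at time $k$,
and $R_k=0$ for $k\notin I$. Write $\la h,W\ra=\int hW\,d\nu$.

\begin{lemma}\label{identities}
For all $h\in\cB$, $k$ and $a$,
\begin{align}
\la h,W_k^a\ra&=\nu(h)+\sum_m\la Q_m^{-a}h,R_{k+m}\ra+E_k^a(h),\label{I}\\
\la h,R_k\ra&=\bar v_k\la h,W_k^0\ra
+\sum_{m,a,b}v_k(a)v_{k+m}(b)\la D_m^{a,b}h,W_{k+m}^b\ra+E'_k(h),\label{II}
\end{align}
where
\begin{align*}
E_k^a(h)&=\sum_{m,b}v_{k+m}(b)\la(Q_m^{b-a}-Q_m^{-a})h,W^b_{k+m}\ra,\\
E'_k(h)&=\sum_{m,a}v_k(a)\la(Q_m^{-a}-Q_m^0)h,R_{k+m}\ra .
\end{align*}
\end{lemma}

\begin{proof}
All sums converge absolutely: only finitely many $m$ contribute, each $v_k$ is
summable, and for fixed $n$ the $W_k^a$ are uniformly bounded.

Let $G_m=\exp\sum_{j\ge m}\varphi_{k+j}(a+S_j)$. Then $G_0=W_k^a$, and $G_m=1$
for large $m$. On the event $\{a+S_m=b\}$ we have
\[
G_m-G_{m+1}=v_{k+m}(b)\,G_m=v_{k+m}(b)\,W_{k+m}^b\circ F^m.
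\]
Sum over $m$ and integrate against $h$ to obtain
\[
\la h,W_k^a\ra=\nu(h)+\sum_{m,b}v_{k+m}(b)\la Q_m^{b-a}h,W^b_{k+m}\ra .
\]
Adding and subtracting $Q_m^{-a}$ gives \eqref{I}. To get \eqref{II}, subtract
from \eqref{I} its case $a=0$, multiply by $v_k(a)$, and sum over $a$.
\end{proof}

\begin{lemma}\label{bound}
If $\theta$ is small enough, independently of $n$ and $I$, then for all
$h,k,a$,
\[
|\la h,W_k^a\ra|\le C\|h\|,\qquad
|E_k^a(h)|+A_n|E'_k(h)|\le C\eta_n\|h\| .
\]
\end{lemma}

\begin{proof}
Let $w=\sup|\la h,W_k^a\ra|$ and $r=A_n\sup|\la h,R_k\ra|$, with suprema over
all $k,a$ and $\|h\|\le1$. Both are finite. In the sums containing differences
of the $Q$'s, every term with a factor $v_j(0)$ vanishes. Only the at most $n$
values of $m$ with $k+m\in I$ contribute. Hence \eqref{Q}, \eqref{eta} and
\eqref{v} give
\[
|E_k^a(h)|\le C\theta\eta_nw\|h\|,\qquad
A_n|E'_k(h)|\le C\theta\eta_nr\|h\| .
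\]
Likewise, the sum in \eqref{I} is bounded by $Cr\|h\|$, and the sum in
\eqref{II} by $C\theta^2A_n^{-1}w\|h\|\sum_mu_m\bar\delta_m^2$. Since
$(\eta_n)$ is bounded, the two identities yield
\[
w\le C(1+r+\theta w),\qquad r\le C\theta(w+r).
\]
For small $\theta$, the second inequality gives $r\le2C\theta w$, and then the
first gives $w\le2C$.
\end{proof}

Fix such a $\theta$ from now on. Taking $\xi_k=\pm\theta$ and $\zeta_k=\theta$
on $I$ in the bound for $\la1,W_0^0\ra$, we find that for every finite interval
$I$,
\begin{equation}\label{exp}
\int\exp\Biggl(\frac{\theta}{A_{\#I}}\sum_{k\in I}\one_{\{S_k=0\}}
+\frac{\theta}{\sqrt{A_{\#I}}}\Bigl|\sum_{k\in I}\beta_{S_k}\Bigr|\Biggr)d\nu
\le C .
\end{equation}

\section{The renewal equation}\label{sec:lim}

Define
\[
X_n(t)=\Biggl(\frac1{A_n}\sum_{k<\lfloor nt\rfloor}\one_{\{S_k=0\}},\
\frac1{\sqrt{A_n}}\sum_{k<\lfloor nt\rfloor}\beta_{S_k}\Biggr).
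\]

\begin{proposition}\label{fdd}
We have $\sigma^2\ge0$. For all $t_1,\dots,t_q\in(0,1]$, the vector
$(X_n(t_j))_j$ converges under $\nu$ to $(L_{t_j},B_{\sigma^2L_{t_j}})_j$, in
law and with all moments.
\end{proposition}

\begin{proof}
For real numbers $z_j,x_j$, define step functions on $[0,\infty)$ by
\[
z=\sum_{j=1}^qz_j\one_{[0,t_j)},\qquad
x=\sum_{j=1}^qx_j\one_{[0,t_j)},\qquad
\kappa=iz-\tfrac12\sigma^2x^2 .
\]
Take the $z_j,x_j$ so small that $|z|,|x|\le\theta$ and $|\kappa|\le\frac12$.
Apply Section~\ref{sec:id} with $I=\{0,\dots,n-1\}$, $\zeta_k=iz(k/n)$ and
$\xi_k=ix(k/n)$. Now $|W_k^a|=1$.

Put $y_k=\nu(W_k^0)$. Up to a rounding error $O(A_n^{-1/2})$, the number $y_0$
is the characteristic function of $(X_n(t_j))_j$ at $(z_j,x_j)_j$. In this
proof, $o(1)$ refers to $n\to\infty$ and is uniform in $k\ge0$.

\smallskip
\emph{Step 1: the initial density and cell are forgotten.}
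Since $|W_k^a|=1$, \eqref{II} and Lemma~\ref{bound} give, for $\psi\in\cB$,
\[
A_n|\la\psi,R_k\ra|\le C\bigl(N(\psi)+\eta_n\|\psi\|\bigr),\qquad
N(\psi):=\|\psi\|_{L^1}+\sum_{m,a,b}|\beta_a\beta_b|\,\|D_m^{a,b}\psi\|_{L^1}.
\]
The quantity $N(\psi)$ does not depend on $n$. We have
\[
\|D_m^{a,b}\psi\|_{L^1}\le
\min\bigl(4\|\psi\|_{L^1},\ Cu_m\delta_m(a)\delta_m(b)\|\psi\|\bigr).
\]
By \eqref{cond} and dominated convergence, $N$ therefore tends to $0$ along any
sequence that is bounded in $\cB$ and tends to $0$ in $L^1$.

Fix $h\in\cB$ and $a$. By Lemma~\ref{llt}, $\psi_m=Q_m^{-a}h/u_m-\nu(h)$ is
such a sequence. So replacing $Q_m^{-a}h$ by $u_m\nu(h)$ in \eqref{I} costs at
most
\[
\frac C{A_n}\sum_{m<n}u_m\bigl(N(\psi_m)+\eta_n\|\psi_m\|\bigr)=o(1).
\]
Hence $\la h,W_k^a\ra=\nu(h)\bigl(1+\sum_{m<n}u_m\nu(R_{k+m})\bigr)+o(1)$.
Comparing with the case $h=1$, $a=0$, we obtain
\begin{equation}\label{forget}
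y_k=1+\sum_{m<n}u_m\nu(R_{k+m})+o(1),\qquad
\la h,W_k^a\ra=\nu(h)\,y_k+o(1).
\end{equation}

\smallskip
\emph{Step 2: the equation closes.}
There are at most $q$ indices $j$ with $\varphi_{j+1}\ne\varphi_j$, so
\[
|y_{k+1}-y_k|\le\sum_j\sup_a|\varphi_{j+1}(a)-\varphi_j(a)|=O(A_n^{-1/2}).
\]
Together with \eqref{forget}, this shows that for fixed $m,a,b$,
\[
A_nv_k(a)v_{k+m}(b)\la D_m^{a,b}1,W^b_{k+m}\ra
=\xi_k\xi_{k+m}\,\beta_a\beta_b\,\nu(D_m^{a,b}1)\,y_k+o(1).
\]
These terms are dominated by $Cu_m|\beta_a\beta_b|\delta_m(a)\delta_m(b)$,
which is summable. So \eqref{II} with $h=1$, together with \eqref{v}, gives
\[
A_n\nu(R_k)=\Bigl(\zeta_k-\tfrac12c_0\xi_k^2
+\sum_{m\ge0}c_m\xi_k\xi_{k+m}\Bigr)y_k+o(1)
=\kappa(k/n)\,y_k+e_k+o(1),
\]
where $|e_k|\le\sum_m|c_m|\,|\xi_{k+m}-\xi_k|$. For each $m$, at most $qm$
values of $k$ have $\xi_{k+m}\ne\xi_k$. Therefore
\[
\frac1{A_n}\sum_{j<n}u_j|e_{k+j}|
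\le2\sum_m|c_m|\min\Bigl(1,\frac{qmu_0}{A_n}\Bigr)=o(1).
\]
Substituting in \eqref{forget}, we reach the scalar renewal equation
\begin{equation}\label{renewal}
y_k=1+\frac1{A_n}\sum_{m<n}u_m\,\kappa\Bigl(\frac{k+m}n\Bigr)y_{k+m}+o(1).
\end{equation}

\smallskip
\emph{Step 3: solving the equation.}
Let $\omega_n$ be the probability measure with mass $u_m/A_n$ at $m/n$, for
$0\le m<n$. The linear operator in \eqref{renewal} has norm at most $\frac12$
on bounded sequences. Its Neumann series gives
\begin{equation}\label{series}
y_0=\sum_{p\ge0}\int\prod_{j=1}^p\kappa(s_1+\dots+s_j)\,
d\omega_n^{\otimes p}(s)+o(1),
\end{equation}
where the $p$-th term has modulus at most $2^{-p}$.

By regular variation, $\omega_n$ converges weakly to the probability measure
$\omega$ on $[0,1]$ with $\omega([0,t])=t^\gamma=\E L_t$ for $0<t\le1$. For
$\gamma=0$ this is the point mass at $0$. The integrands are continuous
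$\omega^{\otimes p}$-almost everywhere, because $\kappa$ has finitely many
jumps and is constant near $0$. So we may replace $\omega_n$ by $\omega$ in
\eqref{series}.

Kac's moment formula for Brownian local time (see \cite{FP}) states that
\begin{equation}\label{kac}
\int\prod_{j=1}^p\kappa(s_1+\dots+s_j)\,d\omega^{\otimes p}(s)
=\frac1{p!}\,\E\Bigl[\Bigl(\int\kappa\,dL\Bigr)^p\Bigr].
\end{equation}
It also holds for $\gamma=0$. In that case $dL$ is a mass $\mathcal E$ at $0$,
and the formula says $\E\,\mathcal E^p=p!$. The same formula for $|\kappa|$
justifies summing under the expectation, so
\[
y_0\longrightarrow
\E\exp\Bigl(i\int z\,dL-\frac{\sigma^2}2\int x^2\,dL\Bigr).
\]
Since $|y_0|\le1$, the case $z=0$ shows that $\sigma^2\ge0$. Conditioning on
$L$ now identifies the limit as the characteristic function of
$(L_{t_j},B_{\sigma^2L_{t_j}})_j$.

We have shown that the characteristic functions converge near the origin. By
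\eqref{exp}, the vectors $(X_n(t_j))_j$ have a uniformly bounded exponential
moment. So they are tight, and every subsequential limit has an exponential
moment. Such a law is determined by its characteristic function near the
origin. This proves convergence in law, and the moments converge by uniform
integrability.
\end{proof}

\section{Proofs of Theorem~\ref{main} and Corollary~\ref{flow}}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Functional convergence under $\nu$.}
Suppose $d=1$, so that $\gamma>0$. Regular variation gives
$A_m/A_n\le C(m/n)^{\gamma/2}$ for $1\le m\le n$. By \eqref{exp}, for
$0\le j<k\le n$ and every $p\ge1$,
\[
\|X_n(k/n)-X_n(j/n)\|_{L^p}
\le C_p\Bigl(\frac{A_{k-j}}{A_n}\Bigr)^{1/2}
\le C'_p\Bigl(\frac{k-j}n\Bigr)^{\gamma/4}.
\]
Take $p>4/\gamma$. By Kolmogorov's criterion, the polygonal interpolations of
the $X_n$ are tight in $C([0,1],\R^2)$. They differ from $X_n$ by
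$O(A_n^{-1/2})$, uniformly.

Suppose $d=2$ and $0<T_0<1$. Since $\nu(S_k=a)\le Cu_k$,
\begin{equation}\label{flat}
\int\sup_{T_0\le t\le1}|X_n(t)-X_n(1)|\,d\nu
\le C\,\frac{A_n-A_{\lfloor nT_0\rfloor}}{\sqrt{A_n}}\longrightarrow0,
\end{equation}
because the numerator is $O(1/\log n)$.

In both cases Proposition~\ref{fdd} now gives
$X_n\Rightarrow(L_t,B_{\sigma^2L_t})_t$ on $[T_0,1]$. For longer intervals,
replace $n$ by $Kn$ with $K\ge T_1$ an integer. Then use
$A_{Kn}/A_n\to K^\gamma$ and the equality in law of $(L_{Kt})_t$ and
$(K^\gamma L_t)_t$.

\smallskip
\emph{Other initial laws.}
Regard $X_n$ as a function on $M$, formed from the Birkhoff sums of
$\one_{\cC_0}$ and $f$. We have proved convergence under $\mu|_{\cC_0}$.
Zweim\"uller's theorem \cite[Theorem 1]{Z} says the following. Let $T$ be
nonsingular and ergodic, let the $X_n$ take values in a separable metric space,
and suppose that $\operatorname{dist}(X_n\circ T,X_n)\to0$ in measure. Then
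convergence in law under one absolutely continuous probability implies the same
convergence under all of them. The theorem applies because $f$ is bounded, so
that $\sup_t|X_n(t)\circ T-X_n(t)|=O(A_n^{-1/2})$.

\smallskip
\emph{General $g$.}
Let $\ell_m=\sum_{k<m}\one_{\cC_0}\circ T^k$. Almost everywhere,
$\ell_m\uparrow\infty$, and $\ell_m^{-1}\sum_{k<m}g\circ T^k\to\mu(g)$ by
Hopf's ratio ergodic theorem. Hence
\[
\max_{m\le nT_1}\Bigl|\sum_{k<m}g\circ T^k-\mu(g)\ell_m\Bigr|
=o(\ell_{\lfloor nT_1\rfloor})\quad\text{almost everywhere}.
\]
Since $\ell_{\lfloor nT_1\rfloor}/A_n$ is tight, this error is $o(A_n)$ in
probability. Finally, $A_n\sim\Phi(0)\fA_n$ and Brownian scaling give the
stated normalisation.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{flow}]
The state at the first collision has a law absolutely continuous with respect
to $\mu$. Starting from that state, $\mathcal N_t(0)$ and
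$\sum_a\beta_a\mathcal N_t(a)$ are Birkhoff sums of $\one_{\cC_0}$ and $f$.
Their length is the number $\mathfrak n_t$ of collisions up to time $t$. By the
ergodic theorem for the billiard modulo $\Z^d$, almost surely
$\mathfrak n_{nt}/n\to t/\bar\tau$ locally uniformly in $t$. The limit in
Theorem~\ref{main} is continuous on the intervals considered, so the result
follows by a random change of time \cite[Section 14]{Bi}, as in \cite{P}.
\end{proof}

\section{Two remarks}\label{sec:rem}

\subsection*{Explicit weights}
By Minkowski's inequality, \eqref{cond} holds if
$\sum_a|\beta_a|\sqrt{H(a)}<\infty$, where
$H(a)=\sum_k\fa_k^{-d}\delta_k(a)^2$. For $|a|\ge3$, split this sum at
$K=\lceil|a|^2/\log|a|\rceil$. Then $\fa_K$ is comparable to $|a|$, and
\[
H(a)\le1+\fA_K+C|a|^2K\fa_K^{-d-2}\le C\fA_K .
\]
So Theorem~\ref{main} applies to every summable $\beta$ of sum zero such that
\[
\sum_{|a|\ge3}|\beta_a|\sqrt{|a|/\log|a|}<\infty\quad(d=1),\qquad
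\sum_{|a|\ge3}|\beta_a|\sqrt{\log\log|a|}<\infty\quad(d=2).
\]

\subsection*{Other $\Z^d$-extensions}
Sections~\ref{sec:id} and~\ref{sec:lim} use nothing specific to billiards. In
the abstract setting of \cite[Hypotheses 2.1 and 2.2]{P}, the sequence
$(\fa_k)$ is regularly varying with index $1/\alpha$, where
$d\le\alpha\le2$, and $\fA_n\to\infty$. We may replace $(\fa_k)$ by an
equivalent nondecreasing sequence. Those hypotheses give the conclusions of
Lemma~\ref{llt} with $\delta_k(a)=(|a|/\fa_k)^{(\alpha+\varepsilon-d)/2}$. The
assumption made there on $\beta$ gives $\sum_ku_k\bar\delta_k^2<\infty$.

Now $\gamma=1-d/\alpha$. For $\alpha>d$, formula \eqref{kac} holds for the
local time of the $\alpha$-stable process, normalised by $\E L_t=t^\gamma$. So
\eqref{exp} and Proposition~\ref{fdd} hold throughout that setting, with the
same proofs. Functional convergence under $\nu$ follows as above when
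$\alpha>d$. When $\alpha=d$, estimate \eqref{flat} gives it provided
$n\fa_n^{-d}=o(\sqrt{\fA_n})$, as is the case for the Lorentz gas. For abstract
systems with $\alpha=d$ that fail this condition, we claim only the
finite-dimensional part of \cite[Theorem 2.6]{P}.

\end{document}
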